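\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Hh}{\mathbb H}
\newcommand{\EE}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
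\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Lip}{W^{1,\infty}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title[The stability threshold for Muskat bubbles]{The sharp stability threshold for gravity unstable Muskat bubbles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a bubble of one fluid moving through another in a porous medium under gravity and surface tension, in two or three dimensions and with arbitrary viscosities. We determine how close to the translating sphere the bubble has to start, in terms of an effective Bond number $\beta$. Lipschitz perturbations of size $c(1+\beta)^{-5}e^{-2\sqrt\beta}$ give global solutions, which are analytic for positive times and converge to a sphere at the optimal exponential rate. The constant $2$ in the exponent is sharp for the nonlinear problem: there are smooth perturbations of size $\exp(-2\sqrt\beta+O(\beta^{4/9}))$ for which the bubble loses convexity.
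\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An incompressible flow in a homogeneous porous medium obeys Darcy's law
\begin{equation}\label{darcy}
\frac{\mu}{\kappa}\,u=-\nabla_x p-g\rho\, e_d,\qquad \nabla_x\cdot u=0,\qquad x\in\R^d,\quad d\in\{2,3\}.
\end{equation}
Here $u\in L^2$ is the velocity, $p$ the pressure, $\kappa$ the permeability and $g$ the acceleration of gravity. The viscosity and the density take constant values $\mu^1,\rho^1$ in a bounded domain $D(t)$, the bubble, and $\mu^2,\rho^2$ outside it. One of the viscosities may vanish. The interface $\partial D(t)$ moves with the normal velocity of the fluids, and across it
\begin{equation}\label{young}
p^1-p^2=\sigma K,
\end{equation}
where $\sigma>0$ and $K$ is the sum of the principal curvatures. This is the Muskat problem for a bubble. For $d=2$ it also describes a vertical Hele-Shaw cell. Following \cite{GGPS} we set
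\[
A_\mu=\frac{\mu^2-\mu^1}{\mu^2+\mu^1},\qquad A_\sigma=\frac{\kappa\sigma}{\mu^2+\mu^1},\qquad A_\rho=g\kappa\frac{\rho^2-\rho^1}{\mu^2+\mu^1}.
\]
Let $R$ be the radius of the ball with the volume of $D(t)$. The Bond number $B$ and the effective Bond number $\beta$ are
\begin{equation}\label{beta}
B=\frac{|A_\rho|R^2}{A_\sigma},\qquad \beta=\frac{d\,(1+A_\mu)}{d-(d-2)A_\mu}\,B.
\end{equation}
A ball that translates vertically at the right speed is a solution. Its front is Rayleigh--Taylor unstable when $\beta>0$, and $\beta$ compares this instability with surface tension.

With surface tension the Muskat problem for graphs is locally well posed in all subcritical Sobolev spaces \cite{Nguyen}. See \cite{CHN,Lazar} for results at or near critical regularity. Without gravity, the stability of circular bubbles was proved in \cite{CP,Chen}, and that of circular bubbles driven by a pressure gradient in \cite{YT}, after the linear analysis in \cite{TS}. Gancedo, Garc\'ia-Ju\'arez, Patel and Strain \cite{GGPS} treated gravity in two dimensions, for all values of the parameters and a tangent angle with half a derivative in the Wiener algebra. They later reached the critical Wiener space \cite{GGPS2}. With Haziot they recently proved stability in three dimensions for equal viscosities and small Lipschitz data \cite{GGHPS}.

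In these three papers the admissible size of the data depends on the Bond number. It is left unspecified in \cite{GGPS2,GGHPS}. In \cite{GGPS} it is explicit, and for large $\beta$ it is at most $e^{-4\sqrt\beta}$, up to powers of $\beta$. None of them decides whether such a loss is necessary. There are physical reasons to expect one. A short wave grows near the front, while the flow stretches it and sweeps it backwards, so it is amplified by a large but finite factor. This mechanism was proposed for curved flames in \cite{Zel}. For Saffman--Taylor fingers it led to the heuristic and numerical prediction of an exponentially small noise threshold \cite{Ben,BKLST}.

In this paper we prove that the threshold for bubbles is
\[
\exp\big(-(2+o(1))\sqrt\beta\big)\qquad\text{as }\beta\to\infty,
\]
in both dimensions and uniformly in the viscosities. Below the threshold, Lipschitz data give global solutions that stay close to a sphere and converge to one (Theorem \ref{thm:global}). Above it, there are smooth data for which the bubble develops a dent at its front (Theorem \ref{thm:growth}). Even for fixed $\beta$, Theorem \ref{thm:global} extends \cite{GGPS2} to Lipschitz data and \cite{GGHPS} to arbitrary viscosities, and it gives the exact rate of decay.

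The exponent can be read from the linearized equation. For the amplitudes of the spherical harmonics of degree $l$ it is roughly $\dot u_l=-l^3u_l+\beta l\,u_{l+1}$. A mode of degree $n$ therefore reaches the low degrees multiplied by about $\beta^n/(n!)^2$, which is about $e^{2\sqrt\beta}$ for $n\approx\sqrt\beta$. If this system is diagonalized, as in \cite{GGPS}, the factor is paid several times in the nonlinear estimate. We put it in the norm instead. The resulting weight is log-concave in $l$, hence submultiplicative. By rotational symmetry the nonlinear terms do no more than add degrees, so the weighted estimates lose only powers of $\beta$. For the converse we follow a wave packet from degree $\sqrt\beta$ downwards. We use an exponential weight that varies in time in such a way that the packet always grows at almost the largest possible rate. A bootstrap in the spirit of \cite{GS} then controls the nonlinear terms until the bubble is no longer convex.

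\subsection{Outline}
Section \ref{sec:form} derives the contour equation and its linearization. The results are stated in Section \ref{sec:main}. Sections \ref{sec:pot} and \ref{sec:nonlin} estimate the velocity potentials and the nonlinear terms. Global existence and analyticity are proved in Section \ref{sec:global}, uniqueness in Section \ref{sec:unique}, and sharpness in Section \ref{sec:sharp}.

\section{Contour dynamics formulation}\label{sec:form}

In this section we reduce \eqref{darcy}--\eqref{young} to one equation on the unit sphere, in which gravity enters only through $\beta$, and we linearize it.

\subsection{Spherical harmonics}
We write $\omega$ for a point of the unit sphere $\Sp\subset\R^d$, and $\nabla,\dv$ for the intrinsic operators on $\Sp$. In terms of the rotation fields $X_{ij}=x_i\partial_j-x_j\partial_i$, $i<j$,
\begin{equation}\label{fields}
\nabla f\cdot\nabla g=\sum X_{ij}f\,X_{ij}g,\qquad \dv(f\nabla g)=\sum X_{ij}(fX_{ij}g).
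\end{equation}
Let $\Hh_l$ be the space of spherical harmonics of degree $l$, let $P_l$ be the projection onto it, and let $\Lambda=\sum lP_l$. We identify $\Hh_l$ with the homogeneous harmonic polynomials, so that $\partial_d$ maps $\Hh_l$ to $\Hh_{l-1}$. Let $Z_l\in\Hh_l$ be the zonal harmonic with $Z_l(e_d)=1$. If $\vartheta$ is the angle between $\omega$ and $e_d$, then $Z_l=\cos l\vartheta$ for $d=2$, and $Z_l$ is the Legendre polynomial in $\cos\vartheta$ for $d=3$. We have $|Z_l|\le1$ and $\partial_dZ_l=lZ_{l-1}$.

\subsection{Parametrization}
We measure length in units of $R$ and time in units of $R^3/A_\sigma$. After a reflection we may assume $A_\rho\ge0$. Put $\nu_1=(1-A_\mu)/2$ and $\nu_2=(1+A_\mu)/2$. The velocity is the gradient of a harmonic function $\phi_1$ inside the bubble and $\phi_2$ outside, and \eqref{young} becomes
\begin{equation}\label{jump}
\nu_2\phi_2-\nu_1\phi_1=K-Bx_d\quad\text{on }\partial D(t),\text{ up to a constant.}
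\end{equation}
We describe the interface by
\begin{equation}\label{param}
\partial D(t)=\{x_c(t)+r(t,\omega)\omega:\ \omega\in\Sp\},\qquad r=(1+d\,m)^{1/d}.
\end{equation}
The bubble has the volume of the unit ball exactly when $m$ has zero mean, which we always assume. The center moves according to
\begin{equation}\label{center}
\dot x_c\cdot\omega=U\omega_d+20\,P_1m(\omega),\qquad U=\frac{(d-1)B}{(d-1)\nu_1+\nu_2}.
\end{equation}
Note that $\beta=\frac d{d-1}\nu_2U$. The unknown $m$ is taken from \cite{GGHPS}. The idea of damping the translation modes through the motion of the center is from \cite{GGPS2}. The factor $20$ makes them decay faster than the modes of degree two.

\subsection{Evolution system}
Place the origin at $x_c(t)$. The flux of $\nabla_x\phi$ through the interface, per unit solid angle, is
\[
\Fl(\phi)=r^{d-1}\,\nabla_x\phi(r\omega)\cdot(\omega-\nabla\log r).
\]
The kinematic conditions read
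\begin{equation}\label{kin}
\Fl(\phi_1)=\Fl(\phi_2),\qquad m_t=\Fl(\phi_1-\dot x_c\cdot x).
\end{equation}
For $e\in\R^d$ a direct computation, using $\dv\nabla(e\cdot\omega)=-(d-1)\,e\cdot\omega$, gives
\begin{equation}\label{fluxes}
\Fl(e\cdot x)=-\tfrac1{d-1}\dv\big(r^{d-1}\nabla(e\cdot\omega)\big),\qquad \Fl\big(e\cdot x\,|x|^{-d}\big)=\dv\big(r^{-1}\nabla(e\cdot\omega)\big).
\end{equation}

Let $F$ have zero mean. We denote by $\cN_1(m)F$ the boundary value of the harmonic function in $D$ with flux $F$. We denote by $\cN_2(m)F$ the boundary value of the harmonic function of finite energy outside $D$ with flux $-F$. Both are functions of $\omega$, taken modulo constants. We set
\[
\cM(m)=\nu_1\cN_1(m)+\nu_2\cN_2(m).
\]
This operator is invertible for small $m$ by Proposition \ref{prop:ND} below.

We subtract the potentials of the translating ball and write
\[
\phi_1=Ux_d+\varphi_1,\qquad \phi_2=-\tfrac U{d-1}x_d|x|^{-d}+\varphi_2,\qquad F=\Fl(\varphi_1).
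\]
Since $r^d-1=d\,m$, equations \eqref{jump}, \eqref{kin} and \eqref{fluxes} give
\[
\nu_2\varphi_2-\nu_1\varphi_1=K-\beta\, m r^{1-d}\omega_d,\qquad \Fl(\varphi_2)=F-\tfrac{dU}{d-1}\dv(mr^{-1}\nabla\omega_d).
\]
We substitute $\varphi_1=\cN_1F$ and $\varphi_2=-\cN_2\Fl(\varphi_2)$ and solve for $F$. Then \eqref{center} and \eqref{kin} yield the contour equation
\begin{equation}\label{eq}
m_t=\cS(m)+\beta\,\cG(m),
\end{equation}
where
\begin{align}
\cS(m)&=-\cM(m)^{-1}K(m)+\tfrac{20}{d-1}\dv(r^{d-1}\nabla P_1m),\label{S}\\
\cG(m)&=\cM(m)^{-1}\big[mr^{1-d}\omega_d+\cN_2(m)\dv(mr^{-1}\nabla\omega_d)\big],\label{G}\\
K(m)&=\frac1r\bigg(\frac{d-1}{\sqrt{1+|\nabla\log r|^2}}-\dv\frac{\nabla\log r}{\sqrt{1+|\nabla\log r|^2}}\bigg).\label{K}
\end{align}
The steps are reversible, so smooth solutions of \eqref{eq} solve the Muskat problem. The solution $m=0$ is the ball moving with velocity $Ue_d$.

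Write $\cG^e$ for \eqref{G} with $e\cdot\omega$ in place of $\omega_d$. It is linear in $e$. For $O\in O(d)$ we have
\begin{equation}\label{equiv}
\cS(m\circ O)=\cS(m)\circ O,\qquad \cG^{O^{-1}e}(m\circ O)=\cG^e(m)\circ O.
\end{equation}

\subsection{Linearization}
We write \eqref{eq} as $m_t=\cL m+\cR(m)$, where $\cL$ is the linearization at $m=0$.

\begin{prop}\label{prop:lin}
For $f\in\Hh_l$, $l\ge1$,
\[
\cL f=-a_lf+\beta\,\frac{b_l}l\,\partial_df,
\]
where $a_1=20$, $b_1=0$, and for $l\ge2$
\[
a_l=\frac{l(l-1)(l+d-2)(l+d-1)}{l+(d-2)\nu_1},\qquad b_l=\frac{l(l-1)(2l+d-4)}{(l-1+(d-2)\nu_1)(2l+d-2)}.
\]
In particular $a_2=6$ for $d=2$, $a_2=48/(5-A_\mu)\in[8,12]$ for $d=3$, and
\begin{equation}\label{ab}
l^3-l\le a_l\le l^3+2l^2,\qquad l-2\le b_l\le l\qquad(l\ge2).
\end{equation}
\end{prop}

\begin{proof}
On $\Hh_l$ we have $\cN_1(0)=1/l$ and $\cN_2(0)=1/(l+d-2)$. Hence
\begin{equation}\label{M0}
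\cM(0)^{-1}=\frac{l(l+d-2)}{l+(d-2)\nu_1}\quad\text{on }\Hh_l.
\end{equation}
The linear part of $K$ is $(l-1)(l+d-1)$ on $\Hh_l$, and that of the last term in \eqref{S} is $-20P_1$. This gives $a_l$.

Next, $\omega_df=f_++f_-$ with $f_\pm\in\Hh_{l\pm1}$ and $f_-=\partial_df/(2l+d-2)$. From $\nabla f\cdot\nabla\omega_d=\partial_df-l\omega_df$ we get
\[
\dv(f\nabla\omega_d)=(l-1)f_--(l+d-1)f_+.
\]
So $f_+$ cancels in $\omega_df+\cN_2(0)\dv(f\nabla\omega_d)$. What remains is a constant if $l=1$, and $\frac{2l+d-4}{l+d-3}f_-$ if $l\ge2$. Applying \eqref{M0} on $\Hh_{l-1}$ gives $b_l$. The bounds \eqref{ab} follow from $0\le\nu_1\le1$.
\end{proof}

For $d=2$ this triangular structure is the one exploited in \cite{GGPS,GGPS2}.

\section{Notation and main results}\label{sec:main}

\subsection{Notation}
The constants $c,C,\eps_j$ are positive and universal. In particular they do not depend on $\beta$ or $A_\mu$. The space $L^2(\Sp)$ is taken with the probability measure, and $\|f\|_{H^s}=\|(1+\Lambda)^sf\|_{L^2}$. With $d_l=\dim\Hh_l$ we define
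\[
\|f\|_{\cF^s}=\sum_{l\ge0}(1+l)^s\sqrt{d_l}\,\|P_lf\|_{L^2}.
\]
For $d=2$ these are the Wiener spaces used in \cite{GGPS}. In general $\cF^0$ is the Fourier algebra \cite{Eymard} of the sphere. We have $\|Z_l\|_{\cF^0}=1$, $\|f\|_{L^\infty}\le\|f\|_{\cF^0}$ and $\|X_{ij}f\|_{\cF^s}\le\|f\|_{\cF^{s+1}}$. Moreover
\begin{equation}\label{dd}
\|\partial_df\|_{\cF^0}\le l\,\|f\|_{\cF^0}\qquad(f\in\Hh_l,\ l\ge2).
\end{equation}
This is clear for $d=2$. For $d=3$ it follows from the classical formula $\partial_3Y_{l,k}=\big(\frac{2l+1}{2l-1}(l^2-k^2)\big)^{1/2}Y_{l-1,k}$ for the standard orthonormal basis.

A \emph{weight} is a bounded nondecreasing sequence $(w_l)_{l\ge0}$ with $w_0=1$ and $w_{l+l'}\le w_lw_{l'}$. Fourier algebras with submultiplicative weights were studied in \cite{LST}. For a weight $w$ and a real number $n\ge1$ we put
\begin{equation}\label{wnorm}
\|f\|_{n,w}=\sum_l(n+l)\,w_l\,\|P_lf\|_{\cF^0},
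\end{equation}
and we write $\|f\|_n$ when $w\equiv1$. Then $\|f\|_{\Lip}\le C\|f\|_{\cF^1}\le C\|f\|_{n,w}$.

Let $\Delta_j$, $j\ge0$, be a smooth dyadic partition of unity in the degree $l$, and let $\|f\|_{\cC^s}=\sup_j2^{js}\|\Delta_jf\|_{L^\infty}$. We use the following standard facts \cite[Chapters 2 and 4]{DX}.
\begin{itemize}
\item If $\chi$ is smooth, constant on $[0,\frac14]$ and zero on $[4,\infty)$, then the operators $\sum_l\chi(2^{-j}l)P_l$ are bounded on $L^\infty$, uniformly in $j$, by a fixed $C^k$ norm of $\chi$. Hence a multiplier in $l$ which is a symbol of order $q$ maps $\cC^s$ to $\cC^{s-q}$.
\item The fields $X_{ij}$ map $\cC^s$ to $\cC^{s-1}$, and $\Lip\subset\cC^1$.
\item For noninteger $s>0$, $\cC^s$ is the usual H\"older space.
\end{itemize}

For a $C^1$ domain with outer normal $\mathbf n$, we measure the distance to the unit spheres by
\[
\dev(D)=\inf_{y\in\R^d}\ \sup_{x\in\partial D}|\mathbf n(x)-(x-y)|.
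\]
For \eqref{param} with small $m$ we have $\dev(D)\le C\|m\|_{\Lip}$.

\begin{defn}\label{def:sol}
A \emph{solution} is a continuous real function $m(t,\omega)$ of zero mean that is locally bounded in $\cC^{11/4}$ for $t>0$, satisfies \eqref{eq} in distributions, and obeys
\[
\sup_t\|m(t)\|_{\Lip}\le\eps_1,\qquad\limsup_{t\to0}t^{7/12}\|m(t)\|_{\cC^{11/4}}\le\eps_1.
\]
The constant $\eps_1$ is fixed in Proposition \ref{prop:local}.
\end{defn}

\subsection{Main results}
In all statements $d\in\{2,3\}$ and $A_\mu\in[-1,1]$.

\begin{thm}\label{thm:global}
There are universal constants $c,C>0$ such that the following holds for every $\beta\ge0$. If $m_0\in\Lip(\Sp)$ has zero mean and
\begin{equation}\label{small}
\|m_0\|_{\Lip}\le c\,(1+\beta)^{-5}e^{-2\sqrt\beta},
\end{equation}
then \eqref{eq} has a unique global solution with $m(0)=m_0$. It is real analytic in $\omega$ for every $t>0$, and
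\begin{equation}\label{decay}
\|m(t)\|_{\Lip}+\min(t,1)^{7/12}\|m(t)\|_{\cC^{11/4}}\le C(1+\beta)^3e^{2\sqrt\beta}\,e^{-a_2t}\,\|m_0\|_{\Lip}.
\end{equation}
\end{thm}

By \eqref{center}, $x_c(t)-Ute_d$ converges at the same rate. So the bubble converges to a translating ball.

\begin{thm}\label{thm:growth}
There are universal constants $c,C,C_0>0$ such that the following holds whenever $\beta\ge1$ and
\[
C_0\beta^{1/3}\le N\le\sqrt\beta/10.
\]
There are an integer $n_0\le\sqrt\beta$, a time $T\le C(\beta N)^{-2/3}$ and a number
\begin{equation}\label{size}
0<\eps\le\exp\big(-2\sqrt\beta+C(\beta N)^{1/3}\big)
\end{equation}
such that the solution with $m_0=\eps Z_{n_0}$ exists and is smooth on $[0,T]$, the bubble $D(T)$ is not convex, and $\dev(D(T))\ge cN^2/\beta$.
\end{thm}

\begin{cor}\label{cor}
\textup{(a)} Fix an integer $k\ge2$. Let $\eps_k^*(\beta)$ be the supremum of the $\eps$ such that every smooth datum with $\|m_0\|_{C^k}\le\eps$ gives a global solution that is convex at all times and converges to a ball. Then for large $\beta$
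\[
-2\sqrt\beta-C\log\beta\le\log\eps^*_k(\beta)\le-2\sqrt\beta+C\beta^{4/9}.
\]
\textup{(b)} Fix a small $\delta>0$. Let $\eps^*(\beta,\delta)$ be the supremum of the $\eps$ such that every datum with $\|m_0\|_{\Lip}\le\eps$ gives a global solution with $\dev(D(t))\le\delta$ for all $t>0$. Then for large $\beta$
\[
-2\sqrt\beta-C\log\beta\le\log\eps^*(\beta,\delta)\le-(2-C\delta^{1/6})\sqrt\beta.
\]
\end{cor}

\begin{remark}
In \eqref{decay} the rate $a_2$ is optimal, and the prefactor is optimal up to a power of $\beta$. See Proposition \ref{prop:optimal}.
\end{remark}

\begin{remark}
Exponential smallness is needed only at high degrees. For data of degree at most $k$, Proposition \ref{prop:apriori} allows the size $c_k(1+\beta)^{-k-5/2}$. If the outer fluid is inviscid, then $\beta=0$ and \eqref{small} does not depend on gravity at all.
\end{remark}

\begin{remark}
The thresholds in Corollary \ref{cor} are those for remaining near a sphere. We do not know whether the solutions in Theorem \ref{thm:growth} return to a sphere later. The lower order terms in the corollary are not claimed to be sharp, and in (b) the two exponents meet only as $\delta\to0$. Unlike \cite{GGPS}, we do not compute the numerical constant in \eqref{small}.
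\end{remark}

\section{Estimates on the velocity potentials}\label{sec:pot}

In this section we show that $\cN_1$, $\cN_2$ and $\cM^{-1}$ depend analytically on $m$. We work in two settings at once:
\[
\begin{array}{llll}
\text{H\"older setting:}&\cX^0=L^\infty,&\cX^1=\Lip,&\cY^k=\cC^{k+3/4},\\[2pt]
\text{Fourier setting:}&\cX^0=\cF^0,&\cX^1=\cF^1,&\cY^k=\cF^{k+1/2}.
\end{array}
\]
In both of them $\cX^1\subset\cY^0\subset\cX^0$ and $\cY^k\subset H^{k+1/2}$. Functions may be complex valued. Elements of $\cY^{-1}$ are taken with zero mean.

\subsection{Equivariant functions}
Let $Y^l:\Sp\to\R^{d_l}$ be a real orthonormal basis of $\Hh_l$ divided by $\sqrt{d_l}$. Then $Y^l(O\omega)=\pi_l(O)Y^l(\omega)$ for $O\in O(d)$. The representations $\pi_l$ are irreducible over $\mathbb C$ and pairwise inequivalent. By invariance, at every point and for every $\xi\in\mathbb C^{d_l}$,
\begin{equation}\label{Y}
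|Y^l|=1,\qquad|\nabla Y^l|^2=l(l+d-2),\qquad\|\xi\cdot Y^l\|_{\cF^0}=|\xi|.
\end{equation}

\begin{lemma}\label{lem:equiv}
Let $\pi=\pi_{l_1}\otimes\dots\otimes\pi_{l_k}$ and $s\in\R$. Let $W\in H^s$ be tensor valued, with $W\circ O=\pi(O)W$ for all $O\in O(d)$. Then $P_lW=0$ for $l>l_1+\dots+l_k$, and for every constant tensor $\xi$
\[
\|\xi\cdot W\|_{\cF^s}\le|\xi|\,\|W\|_{H^s}.
\]
\end{lemma}

\begin{proof}
Write $P_lW=T_lY^l$ with a matrix $T_l$. Then $T_l\pi_l=\pi T_l$. By Schur's lemma $T_l$ is a multiple $t_l\ge0$ of an isometry, and the ranges of different $T_l$ are orthogonal. Let $\xi_l$ be the projection of $\bar\xi$ onto the range of $T_l$. By \eqref{Y}, $\|P_lW\|_{L^2}=t_l$ and $\|\xi\cdot P_lW\|_{\cF^0}=t_l|\xi_l|$. The inequality follows from Cauchy--Schwarz, because $\sum|\xi_l|^2\le|\xi|^2$.

The rotations by $\vartheta$ in a fixed plane act on $\Hh_l$ with characters $e^{ij\vartheta}$, $|j|\le l$, and $j=l$ occurs. In $\pi$ only $|j|\le l_1+\dots+l_k$ occur. So $T_l=0$ for larger $l$.
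\end{proof}

Taking $W=Y^l\otimes Y^{l'}$ shows that $\cF^0$ is a Banach algebra in which degrees add. It follows that in both settings
\begin{equation}\label{product}
\|fg\|_{\cY^k}\le C\big(\|f\|_{\cX^0}\|g\|_{\cY^k}+\|f\|_{\cY^k}\|g\|_{\cX^0}\big),\qquad k=0,1.
\end{equation}

\subsection{The Neumann problems}

\begin{prop}\label{prop:ND}
There is $\eps_0>0$ such that, in both settings, the operators
\[
\cN_1(m),\ \cN_2(m):\cY^{-1}\to\cY^0/\mathbb C,\qquad\cM(m)^{-1}:\cY^0/\mathbb C\to\cY^{-1}
\]
have norm at most $C$ and depend holomorphically on $m$ in the ball $\|m\|_{\cX^1}<\eps_0$.
\end{prop}

\begin{proof}
By \eqref{M0}, $\cM(0)^{-1}$ is bounded uniformly in $A_\mu$. So the claim for $\cM^{-1}$ follows from those for $\cN_j$ by a Neumann series.

Let $\Omega$ be the unit ball if $j=1$ and its exterior if $j=2$. We pull the Neumann problem back to $\Omega$ by the bi-Lipschitz map $y\mapsto r(\omega)y$, where $\omega=y/|y|$. It becomes
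\[
\int_\Omega(I-Q)\nabla_yv\cdot\nabla_y\chi\,dy=\int_\Sp F\chi\,dS\qquad\text{whenever }\nabla_y\chi\in L^2(\Omega),
\]
with
\[
I-Q=r^{d-2}(I-\omega\otimes\nabla\log r)(I-\nabla\log r\otimes\omega).
\]
The matrix $Q$ is a convergent power series in $(m,\nabla m)$ without constant term.

Let $\Pi$ be the orthogonal projection of $L^2(\Omega;\mathbb C^d)$ onto gradients. Let $\cE F$ be the gradient of the solution for $Q=0$. Let $\cT$ send a gradient to the trace of its potential, modulo constants. Then $\cE:H^{-1/2}\to L^2$ and $\cT:\Pi L^2\to H^{1/2}/\mathbb C$ are bounded. The problem reads $\nabla_yv=\cE F+\Pi Q\nabla_yv$. Therefore
\begin{equation}\label{series}
\cN_j(m)=\sum_{p\ge0}\cT(\Pi Q)^p\cE.
\end{equation}
This formula defines $\cN_j(m)$ for complex $m$.

\emph{The H\"older setting.} We use the Morrey norm
\[
\|G\|_*^2=\int_\Omega|G|^2+\sup_{y\in\overline\Omega,\ 0<s\le1/2}s^{\frac12-d}\int_{B_s(y)\cap\Omega}|G|^2.
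\]
Multiplication by $Q$ has norm at most $C\|m\|_{\Lip}$ in this space. It remains to bound the other three factors in \eqref{series}.

If $F\in\cC^{-1/4}$, then $\cN_j(0)F\in\cC^{3/4}$. The field $\cE F$ is the gradient of the harmonic extension of this function, so $|\cE F(y)|\le C\big||y|-1\big|^{-1/4}\|F\|_{\cC^{-1/4}}$. Together with the $L^2$ bound this gives $\|\cE F\|_*\le C\|F\|_{\cC^{-1/4}}$. Morrey's Dirichlet growth theorem gives $\|\cT G\|_{\cC^{3/4}/\mathbb C}\le C\|G\|_*$.

For $\Pi$ we recall Campanato's argument \cite[Chapter III]{Gia}. Let $\Pi G=\nabla_yv$ and $\Phi(s)=\int_{B_s(y)\cap\Omega}|\nabla_yv|^2$. Let $v'$ be harmonic in $B_s(y)\cap\Omega$, equal to $v$ on $\partial B_s(y)\cap\Omega$, with zero Neumann data on $B_s(y)\cap\Sp$. Testing with $v-v'$ gives $\int|\nabla_y(v-v')|^2\le s^{d-1/2}\|G\|_*^2$. On $B_{s/2}(y)\cap\Omega$ we have $|\nabla_yv'|^2\le Cs^{-d}\int|\nabla_yv'|^2\le Cs^{-d}\Phi(s)$. Hence
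\[
\Phi(s')\le C(s'/s)^d\,\Phi(s)+2s^{d-1/2}\|G\|_*^2,\qquad0<s'\le s\le\tfrac12.
\]
Iterating with a small fixed ratio $s'/s$ gives $\Phi(s)\le Cs^{d-1/2}\|G\|_*^2$. So $\|\Pi G\|_*\le C\|G\|_*$, and \eqref{series} converges uniformly for small $m$.

\emph{The Fourier setting.} Expand $Q=\sum_{k\ge1}Q_k(m,\dots,m)$. At each point, $Q_k(f_1,\dots,f_k)$ is a multilinear function of the vectors $(f_i,\nabla f_i)$, with coefficients bounded by $C^k$. The part of \eqref{series} of order $k$ in $m$ is a multilinear operator $\cN_{j,k}$. It is a sum of at most $2^k$ products $\cT\Pi Q_{k_1}\cdots\Pi Q_{k_p}\cE$, and it commutes with $O(d)$. Consider the tensor valued function
\[
W=\cN_{j,k}(Y^{l_1},\dots,Y^{l_k})\,Y^l.
\]
The operators $\cE,\Pi,\cT$ act componentwise, with the same Hilbert space norms. By \eqref{Y}, each factor $Q_q$ multiplies the pointwise Euclidean norm by at most $C^q\prod(1+l_i)$, the product being over its $q$ arguments. Thus
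\[
\|W\|_{H^{1/2}}\le C^k(1+l)^{-1/2}\prod_{i=1}^k(1+l_i).
\]
For $f_i=\xi_i\cdot Y^{l_i}$ and $F=\xi\cdot Y^l$ we have $\cN_{j,k}(f_1,\dots,f_k)F=(\xi_1\otimes\dots\otimes\xi_k\otimes\xi)\cdot W$. Lemma \ref{lem:equiv} and \eqref{Y} now give
\[
\|\cN_{j,k}(f_1,\dots,f_k)F\|_{\cF^{1/2}}\le C^k\|F\|_{\cF^{-1/2}}\prod\|f_i\|_{\cF^1}.
\]
The norms are sums over degrees, so this extends to arbitrary $f_i$ and $F$. Summing over $k$ completes the proof.
\end{proof}

\section{Nonlinear estimates}\label{sec:nonlin}

We first bound $\cS$ and $\cG$ without weights. The weighted estimate, Proposition \ref{prop:weighted}, then follows from symmetry. For $0<\tau\le1$ set
\[
|m|_\tau=\|m\|_{\cX^1}+\tau\|m\|_{\cY^2}.
\]

\begin{prop}\label{prop:SG}
After decreasing $\eps_0$, the following holds in both settings, uniformly in $\tau$. The maps $\cS$ and $\cG$ are holomorphic with values in $\cY^{-1}$ on the balls $|m|_\tau<\eps_0$ and $\|m\|_{\cX^1}<\eps_0$, respectively, and there
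\begin{equation}\label{SG}
\|\cS(m)\|_{\cY^{-1}}\le C/\tau,\qquad\|\cG(m)\|_{\cY^{-1}}\le C\|m\|_{\cY^0}.
\end{equation}
\end{prop}

\begin{proof}
By \eqref{K} and \eqref{fields}, $K=K_0+\sum X_{ij}K_{ij}$, where $K_0$ and $K_{ij}$ are convergent power series in $m$ and the functions $X_{ij}m$. By \eqref{product}, $\|f\|_{\cX^0}+\tau\|f\|_{\cY^1}$ is an algebra norm up to a constant independent of $\tau$. In this norm $m$ and $X_{ij}m$ are bounded by $C|m|_\tau$. Hence $K$ is holomorphic and $\tau\|K\|_{\cY^0}\le C$. The space $\cY^0$ is also an algebra, so
\[
\|mr^{1-d}\omega_d\|_{\cY^0}+\|\dv(mr^{-1}\nabla\omega_d)\|_{\cY^{-1}}+\|\dv(r^{d-1}\nabla P_1m)\|_{\cY^{-1}}\le C\|m\|_{\cY^0},
\]
and these expressions are holomorphic. Now apply Proposition \ref{prop:ND} to \eqref{S} and \eqref{G}.
\end{proof}

\begin{prop}\label{prop:weighted}
There are $\eps_3,C>0$ such that for every weight $w$, every $n\ge1$, and every smooth $m$ with $\|m\|_{n,w}\le\eps_3$,
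\begin{equation}\label{weighted}
\|\cR(m)\|_{n,w}\le C\Big(1+\frac{\beta w_1}{n^2}\Big)\|m\|_{n,w}\,\|(n+\Lambda)^3m\|_{n,w}.
\end{equation}
\end{prop}

\begin{proof}
We use the Fourier setting. Let $\cS_k,\cG_k$ be the symmetric $k$-linear Taylor coefficients of $\cS,\cG$ at zero. Since $|m|_\tau<\eps_0/2$ for small $\tau$, we have
\[
\cR(m)=\sum_{k\ge2}(\cS_k+\beta\cG_k)(m,\dots,m)\quad\text{in }\cF^{-1/2}.
\]
By Cauchy's estimate and polarization, the $k$-th coefficient of a holomorphic map bounded by $M$ on a ball of radius $\eps_0$ has norm at most $M(e/\eps_0)^k$.

Let $f_i\in\Hh_{l_i}$ and $L=n+l_1+\dots+l_k$. With $\tau=L^{-3/2}$ we have $|f_i|_\tau\le2\|f_i\|_n$. On the ball $\|m\|_n<\eps_0$ we have $\|m\|_{\cF^{1/2}}\le\eps_0n^{-1/2}$. So \eqref{SG} gives
\[
\|\cS_k(f_1,\dots,f_k)\|_{\cF^{-1/2}}\le C^kL^{3/2}\prod\|f_i\|_n,\qquad\|\cG_k(f_1,\dots,f_k)\|_{\cF^{-1/2}}\le C^kn^{-1/2}\prod\|f_i\|_n.
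\]
By \eqref{equiv} and Lemma \ref{lem:equiv}, $\cS_k(f_1,\dots,f_k)$ has degree at most $\sum l_i$. For $\cG_k$ we regard $e\cdot\omega\in\Hh_1$ as one more argument, and find that the degree is at most $1+\sum l_i$. At these degrees $(n+l)(1+l)^{1/2}\le CL^{3/2}$. Also $w_l\le\prod w_{l_i}$ in the first case and $w_l\le w_1\prod w_{l_i}$ in the second. Since $n^{-1/2}L^{3/2}\le n^{-2}L^3$, we obtain
\[
\|(\cS_k+\beta\cG_k)(f_1,\dots,f_k)\|_{n,w}\le C^k\Big(1+\frac{\beta w_1}{n^2}\Big)L^3\prod\|f_i\|_{n,w}.
\]
Finally $L^3\le k^2\sum(n+l_i)^3$. We take $f_i=P_{l_i}m$ and sum over the $l_i$ and over $k\ge2$.
\end{proof}

\section{Global existence and instant analyticity}\label{sec:global}

This section proves Theorem \ref{thm:global}, except for uniqueness. We first solve \eqref{eq} for a short time in the H\"older setting. After that the solution is smooth, and we control it in a weighted norm.

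\subsection{Lipschitz data for a short time}

\begin{prop}\label{prop:local}
There are $\eps_1,\eps_2,c_1\in(0,1)$ such that the following holds with $t_0^{7/12}=c_1/(1+\beta)$. If $\|m_0\|_{\Lip}\le\eps_2$, there is a solution on $[0,t_0]$ with $m(0)=m_0$ and
\begin{equation}\label{local}
\|m\|_\cZ:=\sup_{0<t\le t_0}\big(\|m(t)\|_{\Lip}+t^{7/12}\|m(t)\|_{\cC^{11/4}}\big)\le C\|m_0\|_{\Lip}.
\end{equation}
It depends analytically on $m_0$. It is real analytic in $\omega$ for $t>0$, and each derivative in $\omega$ is locally bounded on $(0,t_0]$. If $m_0$ is smooth, these derivatives are bounded on $[0,t_0]$, and $\|m(t)\|_{C^2}\le C\|m_0\|_{C^2}$.
\end{prop}

\begin{proof}
Let $\cZ$ be the space of continuous functions of zero mean for which the norm in \eqref{local} is finite. Time-weighted norms of this type are also used in \cite{GGHPS}. Let $\cA=\sum a_lP_l$. We claim that the solution of $v_t+\cA v=f$, $v(0)=v_0$, satisfies
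\begin{equation}\label{schauder}
\|v\|_\cZ\le C\|v_0\|_{\Lip}+C\sup_tt^{7/12}\|f(t)\|_{\cC^{-1/4}}.
\end{equation}
The sequence $a_l$ is an elliptic symbol of order three, uniformly in $A_\mu$. So on the $j$-th dyadic block the operators $e^{-t\cA}$ and $e^{-t\cA}-1$ have $L^\infty$ norms at most $Ce^{-c8^jt}$ and $C8^jt$. Comparing with $\sum_{8^jt\le1}\Delta_j$, we see that $e^{-t\cA}$ is uniformly bounded on $L^\infty$. It commutes with the $X_{ij}$, so it is uniformly bounded on $\Lip$. Also $t^{7/12}2^{7j/4}e^{-c8^jt}\le C$. This proves \eqref{schauder} for $f=0$. If $v_0=0$ and the supremum in \eqref{schauder} equals $1$, then
\[
\|\Delta_jv(t)\|_{L^\infty}\le C2^{j/4}\int_0^te^{-c8^j(t-s)}s^{-7/12}\,ds\le C2^{j/4}t^{-7/12}\min(t,8^{-j}).
\]
This gives the $\cC^{11/4}$ bound. It also gives the Lipschitz bound, because $\sum_j2^{5j/4}\min(t,8^{-j})\le Ct^{7/12}$. So \eqref{schauder} holds.

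Write \eqref{eq} as $m_t+\cA m=f(m)$, with $f(m)=\cS(m)+\cA m+\beta\cG(m)$. The map $\cS+\cA$ vanishes to second order at zero. Proposition \ref{prop:SG} in the H\"older setting and Cauchy's estimate give, for $|m|_\tau,|m'|_\tau\le\eps_0/4$,
\[
\tau\|f(m)-f(m')\|_{\cC^{-1/4}}\le C\big(|m|_\tau+|m'|_\tau+\beta\tau\big)|m-m'|_\tau.
\]
We take $\tau=t^{7/12}$. By \eqref{schauder}, on the ball of radius $3\eps_1$ in $\cZ$ the Duhamel map has Lipschitz constant $C(\eps_1+c_1)$. We fix $\eps_1$ and $c_1$ so that this is at most $\frac12$. For small $\eps_2$ we get a fixed point that satisfies \eqref{local} and $\|m\|_\cZ\le\eps_1$.

For the regularity we use Angenent's parameter trick \cite{Ang}. Consider
\[
m_t=\cS(m)+\beta\,\cG^{\exp(-tJ)e}(m)+J\omega\cdot\nabla m,
\]
where $J$ is a complex antisymmetric matrix with $|J|<1$, $e\in\mathbb C^d$ has $|e|<2$, and $m_0$ is complex and small. The last term is bounded in $\cC^{-1/4}$ by $C\|m\|_{\Lip}$. So the same contraction applies, after decreasing $c_1$. Its fixed point is a holomorphic function of $(m_0,e,J)$ with values in $\cZ$, and it satisfies \eqref{local}.

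Let $m$ be the original solution. By \eqref{equiv}, for real $J$ and $e=e_d$ the fixed point is $m(t,\exp(tJ)\omega)$. This function of $J$ therefore has a bounded holomorphic extension to $|J|<1$. Hence $m(t)$ is analytic, with derivatives of order $k$ bounded by $C_kt^{-k}$.

Similarly, the fixed point with parameters $(m_0\circ O,O^{-1}e_d,0)$ is $m(t)\circ O$. If $m_0$ is smooth, it depends smoothly on $O\in O(d)$ as an element of $\cZ$. So all derivatives of $m$ in $\omega$ are bounded up to $t=0$. By Cauchy's estimate, the derivatives of the fixed point in $m_0$ and in $e$ are bounded by $C$ and by $C\|m_0\|_{\Lip}$. One differentiation in $O$ thus gives $\|X_{ij}m\|_\cZ\le C\|m_0\|_{C^2}$.
\end{proof}

In particular, a solution with smooth data remains smooth and can be continued as long as $\|m(t)\|_{\Lip}\le\eps_2$.

\subsection{A priori estimates}
If $f_t=\cL f+g$, then Proposition \ref{prop:lin} and \eqref{dd} give, for $l\ge1$ and almost every $t$,
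\begin{equation}\label{modes}
\frac d{dt}\|P_lf\|_{\cF^0}\le-a_l\|P_lf\|_{\cF^0}+\beta(l+1)\|P_{l+1}f\|_{\cF^0}+\|P_lg\|_{\cF^0}.
\end{equation}
To absorb the middle term we choose
\begin{equation}\label{w}
w_0=1,\qquad w_1=\max(1,\beta),\qquad w_{l+1}=w_l\max(1,\beta/l^2)\quad(l\ge1).
\end{equation}
The ratios $w_{l+1}/w_l$ are at least $1$ and nonincreasing, so $w$ is a weight. With $k=\lfloor\sqrt\beta\rfloor$,
\begin{equation}\label{wmax}
w_l\le w_1\frac{\beta^k}{(k!)^2}\le(1+\beta)\,e^{2\sqrt\beta}.
\end{equation}

\begin{prop}\label{prop:apriori}
Let $w$ be given by \eqref{w}. If $m_0$ is smooth and $\|m_0\|_{1,w}\le c(1+\beta)^{-5/2}$, then the solution is global and
\[
\|m(t)\|_{1,w}\le Ce^{-a_2t}\|m_0\|_{1,w}.
\]
\end{prop}

\begin{proof}
We work on an interval where the solution is smooth and $\|m\|_{1,w}\le\eps_3$. Put $y_l=(1+l)w_l\|P_lm\|_{\cF^0}$ and $G=\|\cR(m)\|_{1,w}$. Since $\beta w_l/w_{l+1}=\min(\beta,l^2)$, inequality \eqref{modes} gives
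\begin{equation}\label{ysys}
\frac d{dt}\sum_{l\ge2}y_l\le-\sum_{l\ge2}\delta_ly_l+G,\qquad\dot y_1\le-20y_1+2y_2+G,
\end{equation}
where
\[
\delta_2=a_2,\qquad\delta_l=a_l-\frac{l^2}{l+1}\min\big(\beta,(l-1)^2\big)\quad(l\ge3).
\]
For $l\ge3$, \eqref{ab} gives
\[
\delta_l\ge l(l-1)\frac{3l+1}{l+1}\ge2l(l-1)\ge12\ge a_2.
\]
For $l\ge2\sqrt{1+\beta}$ it also gives $\delta_l\ge l^3-(1+\beta)l\ge l^3/2$. Therefore, for all $l\ge2$,
\[
\delta_l\ge a_2\qquad\text{and}\qquad\delta_l\ge c(1+\beta)^{-1/2}(1+l)^3.
\]
Let $I(t)=\|m_0\|_{1,w}+\int_0^te^{a_2s}G(s)\,ds$. We use these two bounds in turn in \eqref{ysys}, together with $a_2\le12<20$, and find
\begin{equation}\label{I}
\|m(t)\|_{1,w}\le Ce^{-a_2t}I(t),\qquad\int_0^t\|(1+\Lambda)^3m\|_{1,w}\,ds\le C(1+\beta)^{1/2}I(t).
\end{equation}
Now Proposition \ref{prop:weighted} with $n=1$ gives
\[
I(t)\le I(0)+C(1+\beta)^{5/2}I(t)^2.
\]
If $c$ is small, continuity gives $I(t)\le2I(0)$. Then \eqref{I} keeps $\|m\|_{1,w}\le\eps_3/2$ and $\|m\|_{\Lip}\le\eps_2$. So the solution and the estimate extend to all times.
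\end{proof}

\subsection{Completion of the proof of Theorem \ref{thm:global}}
Proposition \ref{prop:local} gives a solution on $[0,t_0]$, and $m(t_0)$ is smooth. Since $d_l\le2l+1$, we have $\cC^{11/4}\subset H^{5/2}\subset\cF^1$. By \eqref{local} and \eqref{wmax},
\[
\|m(t_0)\|_{1,w}\le C(1+\beta)^2e^{2\sqrt\beta}\|m_0\|_{\Lip}.
\]
Under \eqref{small}, Proposition \ref{prop:apriori} applies from time $t_0$. Hence the solution is global, and for all $t\ge0$
\[
\|m(t)\|_{\Lip}\le C(1+\beta)^2e^{2\sqrt\beta}e^{-a_2t}\|m_0\|_{\Lip}\le\eps_2.
\]
For $t\ge t_0$ we apply Proposition \ref{prop:local} with datum $m(t-t_0)$, and use the uniqueness proved in the next section. This shows that $m(t)$ is analytic and that $\|m(t)\|_{\cC^{11/4}}\le C(1+\beta)\|m(t-t_0)\|_{\Lip}$. Together with \eqref{local} this gives \eqref{decay}. \qed

\section{Uniqueness}\label{sec:unique}

\begin{prop}
Two solutions in the sense of Definition \ref{def:sol} with the same initial datum coincide.
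\end{prop}

\begin{proof}
Suppose that they agree up to a time $t_1\ge0$, and take $t_1$ as the origin of time. Projecting \eqref{eq} onto each $\Hh_l$ shows that both satisfy Duhamel's formula. On a short enough interval both lie in the ball of radius $3\eps_1$ of $\cZ$. This follows from the $\limsup$ condition if $t_1=0$, and from local boundedness in $\cC^{11/4}$ if $t_1>0$. On this ball the Duhamel map of Proposition \ref{prop:local} has Lipschitz constant at most $\frac12$. So the solutions agree beyond $t_1$, and by continuity they agree at all times.
\end{proof}

\section{Sharpness of the threshold}\label{sec:sharp}

In this section we prove Theorem \ref{thm:growth} and Corollary \ref{cor}. The constant $C_0$ is chosen last, and the other constants do not depend on it. When $C_0$ is large, $\beta$ and $N$ are large and $\beta/N^3\le C_0^{-3}$ is small.

\subsection{A moving weight}
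Let $E=\beta N-N^3$, which is comparable to $\beta N$, and let $n_0=\lfloor\sqrt\beta-N\rfloor\ge\frac45\sqrt\beta$. Define $n(t)$ and $T$ by
\[
\dot n=-(n^3+E),\qquad n(0)=n_0,\qquad n(T)=N.
\]
The wave packet will be centered at degree $n(t)$. We have
\begin{equation}\label{T}
T\le\int_0^\infty\frac{dn}{n^3+E}\le CE^{-2/3},\qquad\int_0^Tn^3\,dt=n_0-N-ET\ge\sqrt\beta-CE^{1/3}.
\end{equation}
Set $\eta=n^2+E/n$ and $\zeta=\beta/\eta$. The concave function $\beta n-n^3$ equals $E$ at $n=N$. At $n=n_0$ it is at least $Nn_0(\sqrt\beta+n_0)\ge E$. Hence on $[0,T]$
\begin{equation}\label{traj}
n^2\le\eta\le\beta,\qquad\zeta\ge1,\qquad\zeta(T)=1,\qquad\frac{\dot n}n=-\eta,\qquad\frac{\dot\zeta}\zeta=3n^2-\eta.
\end{equation}
From now on we use the weight $w_l(t)=\zeta(t)^{\min(l,M)}$ with $M=\lceil3\sqrt\beta\rceil$, and we write $\|\cdot\|$ for the time-dependent norm $\|\cdot\|_{n(t),w(t)}$.

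\begin{lemma}\label{lem:upper}
There is $c_2>0$ such that every smooth solution of $f_t=\cL f+g$ with zero mean satisfies, on $[0,T]$,
\[
\frac d{dt}\|f\|\le\tfrac52n^3\|f\|-c_2\|(n+\Lambda)^3f\|+\|g\|.
\]
\end{lemma}

\begin{proof}
We multiply \eqref{modes} by $(n+l)w_l$, sum over $l$, and use $\dot n\le0$. The coefficient of $(n+l)w_l\|P_lf\|_{\cF^0}$ is at most
\[
\frac{\dot w_l}{w_l}-a_l+\beta l\,\frac{w_{l-1}}{w_l}.
\]
By \eqref{traj} and \eqref{ab}, this is at most $(3n^2+1)l-l^3$ for $l\le M$, and at most $(4\beta+1)l-l^3\le-l^3/2$ for $l>M$. The maximum of $3x-x^3$ on $x\ge0$ is $2$, and $n$ is large. So both bounds are at most $\frac52n^3-c_2(n+l)^3$ for small $c_2$.
\end{proof}

\subsection{The linear wave packet}
By Proposition \ref{prop:lin}, the solution of $f_t=\cL f$ with datum $Z_{n_0}$ is $\sum_{l=1}^{n_0}u_l(t)Z_l$, where
\begin{equation}\label{u}
\dot u_l=-a_lu_l+\beta b_{l+1}u_{l+1},\qquad u_{n_0+1}=0.
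\end{equation}
All $u_l$ are nonnegative. Let $\Sigma(t)=\sum\zeta^lu_l$, and let $\EE$ denote the average over $l$ with probabilities $\zeta^lu_l/\Sigma$.

\begin{lemma}\label{lem:packet}
On $[0,T]$ we have $|\dot\Sigma/\Sigma-2n^3|\le C\beta$ and $\EE(l/n-1)^2\le C\beta/n^3$.
\end{lemma}

\begin{proof}
Let $q_l=\zeta^lu_l$. For any sequence $\chi_l(t)$, \eqref{u} and \eqref{traj} give
\begin{equation}\label{test}
\frac d{dt}\sum\chi_lq_l=\sum\big[\dot\chi_l+V_l\chi_l+\eta b_l(\chi_{l-1}-\chi_l)\big]q_l,
\end{equation}
where $V_l=l(3n^2-\eta)-a_l+\eta b_l$. We write $V_l=2n^3-\psi_l+h_l$, with
\[
\psi_l=l^3-3n^2l+2n^3=(l-n)^2(l+2n),\qquad h_l=l^3-a_l+\eta(b_l-l).
\]
Only $l\le\sqrt\beta$ occur, so $|h_l|\le C(l^2+\eta)\le C\beta$. Since $\psi_l\ge l^3/4$ for $l\ge2n$, we have
\begin{equation}\label{moments}
l^2\le4n^2+2\psi_l/n,\qquad l^4\le16n^4+4\sqrt\beta\,\psi_l.
\end{equation}
From $\dot n=-\eta n$ we get the identity
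\[
\dot\psi_l+\eta l(\psi_{l-1}-\psi_l)=\eta(-3\psi_l+3l^2-l).
\]
Replacing the factor $\eta l$ by $\eta b_l$ changes the left side by at most $C\eta(l^2+n^2)$. Moreover
\[
\Cov(\psi,V)=-\Cov(\psi,\psi)+\Cov(\psi,h)\le\tfrac14\EE h^2.
\]
We apply \eqref{test} with $\chi=\psi$ and with $\chi=1$. By \eqref{moments} and $n^2\le\eta$,
\[
\frac d{dt}\EE\psi\le\tfrac14\EE h^2-3\eta\,\EE\psi+C\eta\,\EE(l^2+n^2)\le-\eta\Big(3-\frac Cn-\frac{C\sqrt\beta}\eta\Big)\EE\psi+C\eta^2.
\]
Here $\eta\ge N^2\ge\beta^{2/3}$, so the bracket is at least $1$. Thus $\frac d{dt}\EE\psi\le\eta(C\beta-\EE\psi)$. Since $\EE\psi=0$ at $t=0$, we obtain $0\le\EE\psi\le C\beta$. The two claims follow from $\dot\Sigma/\Sigma=\EE V$ and $\psi_l\ge2n(l-n)^2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:growth}}
Let $m$ be the solution with datum $\eps Z_{n_0}$. Put
\[
m^L=\eps\sum u_lZ_l,\qquad f=m-m^L,\qquad y=\eps n\Sigma,\qquad\Theta=\Big(1+\frac{\beta\zeta}{n^2}\Big)y.
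\]
We determine $\eps$ by $\Theta(T)=\theta_0$, where $\theta_0$ is a small universal constant fixed below. By Lemma \ref{lem:packet} and \eqref{traj}, both $\dot y/y$ and $\dot\Theta/\Theta$ equal $2n^3+O(\beta)$. So for large $C_0$
\begin{equation}\label{rates}
\frac{\dot y}y,\ \frac{\dot\Theta}\Theta\in\big[\tfrac74n^3,\tfrac94n^3\big],\qquad y\le\Theta\le\theta_0,\qquad\|m^L\|=\eps\Sigma\,\EE(n+l)\le3y.
\end{equation}

\emph{Step 1: the solution follows the linear packet.} Consider an interval $[0,T']\subset[0,T]$ on which $m$ exists and $\|f\|\le y$. There $\|m\|\le4y\le4\theta_0$. By Proposition \ref{prop:weighted},
\[
\|\cR(m)\|\le C_1\Theta\,\Gamma,\qquad\Gamma:=\|(n+\Lambda)^3m\|.
\]
Assume $C_1\theta_0\le c_2/2$. Lemma \ref{lem:upper}, applied to $m$ and to $f$, gives
\[
\frac d{dt}\|m\|\le\tfrac52n^3\|m\|-\tfrac12c_2\Gamma,\qquad\frac d{dt}\|f\|\le\tfrac52n^3\|f\|+C_1\Theta\Gamma.
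\]
Let $z=\|f\|+(2C_1/c_2)\Theta\|m\|$ and $C_2=18C_1/c_2$. The terms with $\Gamma$ cancel in $\dot z$, and \eqref{rates} gives
\[
\dot z\le\tfrac52n^3z+C_2n^3\Theta y,\qquad\frac d{dt}(\Theta y)\ge\tfrac72n^3\Theta y.
\]
Hence $\frac d{dt}(z-C_2\Theta y)\le\frac52n^3(z-C_2\Theta y)$. At $t=0$ we have $f=0$, so $z\le C_2\Theta y$ there. Therefore, if $\theta_0$ is small,
\begin{equation}\label{error}
\|f\|\le z\le C_2\theta_0\,y\le y/100.
\end{equation}
This improves the assumption $\|f\|\le y$. Also $\|m\|_{\Lip}\le C\theta_0\le\eps_2$. So the solution exists and satisfies \eqref{error} on all of $[0,T]$.

\emph{Step 2: the size of the datum.} Let $A=\eps\Sigma(T)=y(T)/N$. Since $\zeta(T)=1$,
\begin{equation}\label{A}
\frac{\theta_0N}{2\beta}\le A\le\frac{\theta_0N}\beta\le1.
\end{equation}
We have $\Sigma(0)\ge1$ and $\beta\le E$. Lemma \ref{lem:packet} and \eqref{T} then give
\[
\eps\le\frac{\Sigma(0)}{\Sigma(T)}\le\exp\Big(-2\int_0^Tn^3\,dt+C\beta T\Big)\le\exp\big(-2\sqrt\beta+CE^{1/3}\big).
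\]
This is \eqref{size}.

\emph{Step 3: the shape at time $T$.} By \eqref{error}, $\|f(T)\|_{L^\infty}\le\|f(T)\|/N\le A/100$. Also $m^L(T)=A\,\EE Z_l$.

As $l\to\infty$, the value of $Z_l$ at the angle $\vartheta=s/l$ converges to a function $j(s)$, locally uniformly in $s$. For $d=2$, $j=\cos$. For $d=3$, $j$ is the Bessel function $J_0$, by the Mehler--Heine formula \cite[Theorem 8.1.1]{Sz}. In both cases $j(0)=1$, $j(\pi)<-0.3$ and $j(2\pi)>0.2$.

By Lemma \ref{lem:packet}, $\EE(l/N-1)^2\le CC_0^{-3}$ at time $T$. Recall that $|Z_l|\le1$. So for large $C_0$, Chebyshev's inequality shows that $\EE Z_l$ is within $1/100$ of $j(s)$ at $\vartheta=s/N$, for $s=0,\pi,2\pi$. Since $r\le1+m$, we conclude that at time $T$
\begin{equation}\label{dent}
r>1\ \text{ at }\vartheta=0\text{ and }\vartheta=2\pi/N,\qquad r\le1-A/4\ \text{ at }\vartheta=\pi/N.
\end{equation}

Place the origin at $x_c(T)$. Then $D(T)$ contains the two unit vectors on a meridian with $\vartheta=0$ and $\vartheta=2\pi/N$. If it were convex it would contain their midpoint. This would force $1-A/4\ge\cos(\pi/N)$, and so $AN^2\le2\pi^2$. But $AN^2\ge\theta_0C_0^3/2$ by \eqref{A}. Hence $D(T)$ is not convex when $C_0$ is large.

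By uniqueness and \eqref{equiv}, $m$ is axisymmetric, so the normal at $\vartheta=0$ is $e_d$. By \eqref{dent} there is a point with $\vartheta\le\pi/N$ at which $cAN\le|\nabla\log r|\le1$. The normal there is parallel to $\omega-\nabla\log r$. So the two normals differ by at least $cAN-C/N$, while the two points are at distance at most $C/N$. Since $AN^2$ is large,
\[
2\dev(D(T))\ge cAN-C/N\ge cN^2/\beta.
\]
This completes the proof. \qed

\subsection{Proof of Corollary \ref{cor}}
Under \eqref{small} the right side of \eqref{decay} is at most $C(1+\beta)^{-2}$. This gives the lower bound in (b). It also gives $\|m(t)\|_{C^2}\le C(1+\beta)^{-1}$ for $t\ge t_0$. For $t\le t_0$ we have $\|m(t)\|_{C^2}\le C\|m_0\|_{C^2}$ by Proposition \ref{prop:local}. A domain \eqref{param} with $m$ small in $C^2$ is convex, so the lower bound in (a) follows.

For the upper bounds, note that $\|Z_{n_0}\|_{C^k}\le C_k\beta^{k/2}$. We apply Theorem \ref{thm:growth} with $N=C_0\beta^{1/3}$ in (a), and with $N=C\sqrt{\delta\beta}$ in (b). \qed

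\subsection{Optimality of the decay estimate}

\begin{prop}\label{prop:optimal}
Suppose that $\lambda>0$ and that $\|m(t)\|_{\Lip}\le M_0e^{-\lambda t}\|m_0\|_{\Lip}$ for all $t\ge0$ and all sufficiently small data. Then $\lambda\le a_2$. If $\beta\ge9$, then also $M_0\ge c\lambda\,\beta^{-5}e^{2\sqrt\beta}$.
\end{prop}

\begin{proof}
At each time the solution depends analytically on the datum, by Proposition \ref{prop:local}. So the estimate also holds for the linear system \eqref{u}. The datum $Z_2$ gives $u_2=e^{-a_2t}$, and thus $\lambda\le a_2$.

Now take the datum $Z_k$ with $k=\lfloor\sqrt\beta\rfloor$. We integrate \eqref{u} over $t>0$, and use \eqref{ab} and Stirling's formula:
\[
a_2\int_0^\infty u_2\,dt=\prod_{l=3}^k\frac{\beta b_l}{a_l}\ge\prod_{l=3}^k\frac{\beta(l-2)}{l^2(l+2)}\ge c\beta^{-4}\frac{\beta^k}{(k!)^2}\ge c\beta^{-9/2}e^{2\sqrt\beta}.
\]
By assumption $u_2(t)\le CM_0\sqrt\beta\,e^{-\lambda t}$. Comparing the two bounds gives the claim.
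\end{proof}

\begin{thebibliography}{99}

\bibitem{Ang} S. B. Angenent, \emph{Nonlinear analytic semiflows}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{115} (1990), 91--107.

\bibitem{Ben} D. Bensimon, \emph{Stability of viscous fingering}, Phys. Rev. A \textbf{33} (1986), 1302--1308.

\bibitem{BKLST} D. Bensimon, L. P. Kadanoff, S. Liang, B. I. Shraiman and C. Tang, \emph{Viscous flows in two dimensions}, Rev. Modern Phys. \textbf{58} (1986), 977--999.

\bibitem{CHN} K. Chen, R. Hu and Q.-H. Nguyen, \emph{Schauder-type estimates and log-critical well-posedness for the two-phase Muskat problem with surface tension}, arXiv:2606.12388.

\bibitem{Chen} X. Chen, \emph{The Hele-Shaw problem and area-preserving curve-shortening motions}, Arch. Rational Mech. Anal. \textbf{123} (1993), 117--151.

\bibitem{CP} P. Constantin and M. Pugh, \emph{Global solutions for small data to the Hele-Shaw problem}, Nonlinearity \textbf{6} (1993), 393--415.

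\bibitem{DX} F. Dai and Y. Xu, \emph{Approximation theory and harmonic analysis on spheres and balls}, Springer, 2013.

\bibitem{Eymard} P. Eymard, \emph{L'alg\`ebre de Fourier d'un groupe localement compact}, Bull. Soc. Math. France \textbf{92} (1964), 181--236.

\bibitem{GGHPS} F. Gancedo, E. Garc\'ia-Ju\'arez, S. V. Haziot, N. Patel and R. M. Strain, \emph{Nonlinear stability of 3D Muskat bubbles}, arXiv:2609.30197.

\bibitem{GGPS} F. Gancedo, E. Garc\'ia-Ju\'arez, N. Patel and R. M. Strain, \emph{Global regularity for gravity unstable Muskat bubbles}, Mem. Amer. Math. Soc. \textbf{292} (2023).

\bibitem{GGPS2} F. Gancedo, E. Garc\'ia-Ju\'arez, N. Patel and R. M. Strain, \emph{On nonlinear stability of Muskat bubbles}, arXiv:2312.14323.

\bibitem{Gia} M. Giaquinta, \emph{Multiple integrals in the calculus of variations and nonlinear elliptic systems}, Princeton University Press, 1983.

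\bibitem{GS} Y. Guo and W. A. Strauss, \emph{Instability of periodic BGK equilibria}, Comm. Pure Appl. Math. \textbf{48} (1995), 861--894.

\bibitem{Lazar} O. Lazar, \emph{Global well-posedness of arbitrarily large Lipschitz solutions for the Muskat problem with surface tension}, arXiv:2407.09444.

\bibitem{LST} J. Ludwig, N. Spronk and L. Turowska, \emph{Beurling--Fourier algebras on compact groups: spectral theory}, J. Funct. Anal. \textbf{262} (2012), 463--499.

\bibitem{Nguyen} H. Q. Nguyen, \emph{On well-posedness of the Muskat problem with surface tension}, Adv. Math. \textbf{374} (2020), 107344.

\bibitem{Sz} G. Szeg\H{o}, \emph{Orthogonal polynomials}, 4th ed., Amer. Math. Soc., 1975.

\bibitem{TS} S. Tanveer and P. G. Saffman, \emph{Stability of bubbles in a Hele-Shaw cell}, Phys. Fluids \textbf{30} (1987), 2624--2635.

\bibitem{YT} J. Ye and S. Tanveer, \emph{Global existence for a translating near-circular Hele-Shaw bubble with surface tension}, SIAM J. Math. Anal. \textbf{43} (2011), 457--506.

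\bibitem{Zel} Ya. B. Zel'dovich, A. G. Istratov, N. I. Kidin and V. B. Librovich, \emph{Flame propagation in tubes: hydrodynamics and stability}, Combust. Sci. Technol. \textbf{24} (1980), 1--13.

\end{thebibliography}

\end{document}
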